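\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Yau's conjecture for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caselli, Florit-Simon and Serra proved that every closed Riemannian $n$-manifold contains infinitely many nonlocal $s$-minimal surfaces, the $\p$-th of which has Morse index at most $\p$ and $s$-perimeter of order $\p^{s/n}/(1-s)$. We give a short proof of their theorem, including the viscosity property and the density estimates.

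The fractional Allen--Cahn equation is replaced by the equation $u=\tanh(K_\ep u/\tau)$, where $K_\ep$ is a finite-rank truncation of the fractional kernel. The min-max problem becomes finite-dimensional, and the passage to the limit needs no extension problem, monotonicity formula, layer solution or elliptic estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Yau's conjecture and its nonlocal analogue}

Yau \cite{Yau} asked whether every closed three-manifold contains infinitely many minimal surfaces. The answer is yes, by work of Irie, Marques and Neves \cite{IMN} for generic metrics and of Song \cite{Song} in general. A basic obstacle is multiplicity: min-max procedures with different values may return the same surface, counted several times.

Caselli, Florit-Simon and Serra \cite{CFS} found that this obstacle disappears for the nonlocal minimal surfaces of Caffarelli, Roquejoffre and Savin \cite{CRS}. They constructed min-max solutions of the fractional Allen--Cahn equation and showed that these converge to $s$-minimal surfaces with no loss of energy. Florit-Simon \cite{Florit} used the same construction, with different min-max families, to prove a Weyl law and to recover classical minimal surfaces as $s\to1$.

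Most of the work in \cite{CFS} lies in the passage to the limit. It takes a local $BV$ estimate, density estimates, a decay estimate for the potential energy, and a sliding argument with one-dimensional layer solutions. These rely in turn on the Caffarelli--Silvestre extension and the monotonicity formula on manifolds \cite{CFS2}, and on H\"older estimates for nonlocal equations. In Euclidean domains, Millot, Sire and Wang \cite{MSW} obtain strong convergence without any index bound. Their argument also uses the extension and the monotonicity formula, together with Marstrand's theorem.

\subsection{Aim of the paper}

We prove the existence theorem of \cite{CFS} without any of these tools. Apart from standard facts on $BV$ functions and measures, we use only the short-time expansion of the heat kernel, the Borsuk--Ulam theorem and finite-dimensional Morse theory. Three observations make this possible.
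\begin{itemize}
\item[(1)] After the kernel is truncated, the equation $u=\tanh(K_\ep u/\tau)$ describes the critical points of a smooth function of finitely many variables. The inner variations of its solutions vanish up to an error $O(\tau)$, for an algebraic reason.
\item[(2)] Min-max provides a global energy bound. Inserted directly in the second variation, it gives a $BV$ bound of order $r^{s/2}$ on almost stable balls of radius $r$. This is far from scale invariant, but it can be summed over dyadic scales, so no local energy estimate is needed.
\item[(3)] On the transition region $K_\ep u$ is nearly zero. Hence a truncated nonlocal minimal surface equation holds pointwise \emph{before} the limit, and both the density estimates and the viscosity property follow by touching with balls.
\end{itemize}

\subsection{Nonlocal minimal surfaces on a closed manifold}

Let $(M^n,g)$ be a smooth closed Riemannian manifold with $n\ge2$. We assume that $M$ is connected; otherwise one works in a single component. We write $d$ for the distance, $B_r(x)$ for open metric balls, $|A|$ for volume and $\langle\cdot,\cdot\rangle$ for the product in $L^2(M)$. The volume element is omitted from integrals. If $H_t$ is the heat kernel and $s\in(0,1)$, put
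\[
K(x,y):=\int_0^\infty H_t(x,y)\,\frac{dt}{t^{1+s/2}},\qquad \Per_s(E):=2\int_E\int_{E^c}K .
\]
Multiplying $K$ by the customary factor $\frac{s/2}{\Gamma(1-s/2)}$ affects none of the statements below. The flow of a smooth vector field $X$ is denoted by $\psi^t_X$.

\begin{definition}[\cite{CFS}]
Let $\Per_s(E)<\infty$. Then $\partial E$ is an \emph{$s$-minimal surface} if $\frac{d}{dt}\big|_{t=0}\Per_s(\psi_X^t(E))=0$ for all smooth $X$. It has \emph{Morse index at most $\p$} if, given smooth fields $X_0,\dots,X_\p$, there is $a\in\Sp^\p$ such that $X=\sum_i a_iX_i$ satisfies $\frac{d^2}{dt^2}\big|_{t=0}\Per_s(\psi_X^t(E))\ge0$.
\end{definition}

\subsection{Main result}

\begin{theorem}[\textbf{Nonlocal Yau conjecture}, \cite{CFS}]\label{main}
Let $0<s_0<s<1$. For every integer $\p\ge1$ there is an open set $E=E^\p\subset M$ whose boundary is an $s$-minimal surface with the following properties.
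\begin{itemize}
\item[(i)] It has Morse index at most $\p$ and, with $C=C(M,s_0)$,
\[
C^{-1}\p^{s/n}\le(1-s)\Per_s(E)\le C\p^{s/n}.
\]
\item[(ii)] \emph{(Density estimates.)} There are $\delta=\delta(n,s)>0$ and $r_*=r_*(M,s)>0$ such that
\[
\delta\le\frac{|E\cap B_r(x)|}{|B_r(x)|}\le1-\delta\qquad\text{for all }x\in\partial E,\ 0<r\le r_* .
\]
\item[(iii)] \emph{(Viscosity solution.)} Let $x\in\partial E$, and let $F\subset E$ be a measurable set containing a ball with $x$ on its boundary. Then the following limit exists and satisfies
\[
\lim_{r\downarrow0}\int_{M\setminus B_r(x)}(\chi_F-\chi_{F^c})\,K(x,\cdot)\le0 .
\]
The same holds with $M\setminus\overline E$ in place of $E$.
\end{itemize}
In particular, $M$ contains infinitely many $s$-minimal surfaces.
\end{theorem}

\begin{remark}
This contains every assertion of the ``Fractional Yau-type result'' of \cite{CFS}. As $E$ is open, (ii) shows that $E$ is the set of its points of density $1$, that $M\setminus\overline E$ is the set of points of density $0$, and that $\partial E$ is the set where the density ratios eventually lie in $[\delta,1-\delta]$. These are the structural properties stated there, now with $\delta$ independent of $\p$ and a radius independent of the point. The viscosity property there is (iii) for $F=\varphi(\mathcal B^+)\cup(E\setminus\varphi(\mathcal B))$, where $\varphi$ is a parametrization by a Euclidean ball $\mathcal B$ with $\varphi(0)=x$ that maps the half-ball $\mathcal B^+$ into $E$.

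The partial regularity and rigidity theorems of \cite{CFS} are separate results. We do not reprove them, and we make no claim here on the smoothness of $\partial E^\p$.
\end{remark}

\subsection{Intermediate results and overview}

\subsubsection{The approximate equation and its min-max solutions}

Let $\{\phi_j\}$ be an orthonormal basis of eigenfunctions of $-\Delta$, with eigenvalues $\lambda_j$. For $\ep\in(0,1)$,
\[
\int_{\ep^2}^\infty H_t(x,y)\frac{dt}{t^{1+s/2}}=\sum_j\kappa_j\,\phi_j(x)\phi_j(y),\qquad \kappa_j:=\int_{\ep^2}^\infty e^{-\lambda_jt}\frac{dt}{t^{1+s/2}}>0 .
\]
The series converges in $C^2(M\times M)$ because $\kappa_j$ decays exponentially in $\lambda_j$. Let $K_\ep$ be a partial sum within $C^2$-distance $\ep$ of the full sum, and put $K_0:=K$. We also write $K_\ep$ for the integral operator with this kernel. For $\ep>0$ its range $V_\ep\subset C^\infty(M)$ is finite-dimensional, and it is positive definite on $V_\ep$. For $u:M\to[-1,1]$ and $\ep\ge0$ define
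\[
P_\ep(u):=\frac12\iint_{M\times M}\big(1-u(x)u(y)\big)K_\ep(x,y),\qquad\text{so that}\quad P_0(\chi_E-\chi_{E^c})=\Per_s(E).
\]

\begin{definition}
An \emph{$\ep$-solution} is a function $u\in C^\infty(M;(-1,1))$ such that
\[
u=\tanh(K_\ep u/\tau),\qquad\text{where }\tau:=\ep^{1-s}.
\]
Its \emph{index} is the largest dimension of a subspace of $L^2(M)$ on which the following form is negative definite:
\[
Q_u(\xi):=\tau\int_M\frac{\xi^2}{1-u^2}-\langle\xi,K_\ep\xi\rangle .
\]
\end{definition}

\begin{theorem}[\textbf{Existence}]\label{exist}
Let $0<s_0<s<1$ and $\p\ge1$. For all sufficiently small $\ep$, depending on $M$, $s_0$, $s$ and $\p$, there is an $\ep$-solution $u$ of index at most $\p$ such that
\[
C^{-1}\p^{s/n}\le(1-s)P_\ep(u)\le C\p^{s/n},\qquad C=C(M,s_0).
\]
\end{theorem}

\subsubsection{Estimates and convergence}

\begin{theorem}[\textbf{$BV$ estimate}]\label{BV}
Let $\ep$ be small and let $u$ be an $\ep$-solution of index at most $\p$ with $P_\ep(u)\le L$. Then
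\[
\int_M|\nabla u|+\frac1\ep\int_M(1-u^2)\le C(M,s,\p,L).
\]
\end{theorem}

\begin{theorem}[\textbf{Convergence}]\label{conv}
Let $u_\ep$ be $\ep$-solutions of index at most $\p$ with $P_\ep(u_\ep)\le L$, for a sequence $\ep\to0$. Along a subsequence, $u_\ep\to\chi_E-\chi_{E^c}$ in $L^1(M)$ and $P_\ep(u_\ep)\to\Per_s(E)$. Here $E$ is open, and $\partial E$ is an $s$-minimal surface of Morse index at most $\p$ which satisfies (ii) and (iii) of Theorem \ref{main}.
\end{theorem}

Section \ref{setting} contains the basic facts on $K_\ep$ and $P_\ep$. All four theorems are proved in Section \ref{proofs}.

\subsubsection{Origin of the ideas}

The overall plan is that of \cite{CFS}: approximate, apply $\mathbb Z_2$-equivariant min-max as in \cite{GG}, and get compactness from the index. The $\tanh$ equation is the mean-field equation of the Ising model with a Kac potential \cite{DOPT}. Its zero-temperature form is the fixed point equation of threshold dynamics, which Caffarelli and Souganidis \cite{CS} related to nonlocal mean curvature. The dual functional of Section \ref{minmax} is an instance of Toland's duality \cite{Toland}, and Lemma \ref{morse} is a finite-dimensional case of the index bounds of Lazer and Solimini \cite{LS}. The bounds for the min-max values follow Gromov \cite{Gromov} and Guth \cite{Guth}. The subadditivity in Lemma \ref{energy} is used in flat space by Esedo\=glu and Otto \cite{EO}.

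Comparing the second variation at $Xu$ and at $|Xu|$ goes back to Cinti, Serra and Valdinoci \cite{CSV} and Cabr\'e, Cinti and Serra \cite{CCS}. Almost stability and the count of bad balls at each scale come from \cite{CFS}, where the count is inspired by \cite{FZ}. Finally, Kwa\'snicki and Thompson \cite{KT} showed that in $\R^n$ the viscosity inequality alone implies volume density estimates, provided the boundary has measure zero. Proposition \ref{density} is a version of this principle for truncated kernels on $M$, where that proviso is not needed. All the versions of these ideas that we use are proved below.

\section{The truncated setting}\label{setting}

In this section and in Section \ref{existsec}, the constants $c,C>0$ depend only on $M$ and $s_0$, and $A\asymp B$ means $cB\le A\le CB$. The parameter $\ep\ge0$ is always small.

Fix $\iota\in(0,1]$, less than a tenth of the injectivity radius, and so small that the following holds in normal coordinates $z$ on every ball $B_{2\iota}(x)$. The metric tensor lies between $\frac12\mathrm{Id}$ and $2\,\mathrm{Id}$, and for $y\in B_\iota(x)$ the Euclidean Hessian of $z\mapsto d(z,y)^2$ is at most $4\,\mathrm{Id}$. Note that $|B_r(x)|\le Cr^n$ for all $r$, and $|B_r(x)|\ge cr^n$ for $r\le\iota$.

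\subsection{Estimates for the kernel}

We use the Minakshisundaram--Pleijel expansion \cite[Theorem 2.30]{BGV} in this form: for $0<t\le1$,
\begin{equation}\label{heat}
H_t=(4\pi t)^{-n/2}e^{-d^2/4t}\,\Theta_t+R_t,\qquad\|R_t\|_{C^2(M\times M)}\le Ct,
\end{equation}
where $\Theta_t(x,y)$ is smooth on $[0,1]\times M\times M$, vanishes for $d(x,y)\ge\iota$, and has $\Theta_0(x,x)=1$. For $t\ge1$, the semigroup property gives $H_t\ge c$ and $\|H_t\|_{C^2}\le C$. The Euclidean model of $K_\ep$ is
\[
k_\ep(r):=\int_{\ep^2}^\infty(4\pi t)^{-n/2}e^{-r^2/4t}\frac{dt}{t^{1+s/2}} .
\]
By scaling, $k_\ep(r)$ is comparable to $(r+\ep)^{-n-s}$, with constants depending only on $n$.

We say that a smooth field $X$ has \emph{size $\Lambda\ge1$} if $|\nabla^iX|\le\Lambda^i$ for $i=0,1,2$. Every smooth field is a multiple of one of size $1$. Let $Z=(X,X)$ be the induced field on $M\times M$, and put $\Lie_Xf:=\dive(fZ)$.

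\begin{lemma}\label{kernel}
Off the diagonal of $M\times M$ the following hold.
\begin{itemize}
\item[(a)] $|K_\ep-k_\ep(d)|\le C(d+\ep)^{1-n-s}$ and $K_\ep\asymp(d+\ep)^{-n-s}$.
\item[(b)] $\ep|\nabla K_\ep|\le CK_\ep$. If $X$ has size $\Lambda$, then $|\Lie_X^jK_\ep|\le C\Lambda^jK_\ep$ for $j=1,2$.
\item[(c)] $K_\ep\to K$ in $C^2_{\rm loc}$ as $\ep\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $W_t:=e^{-d^2/4t}\Theta_t$. By \eqref{heat}, $K_\ep$ equals $\int_{\ep^2}^1(4\pi t)^{-n/2}W_t\,t^{-1-s/2}dt$ plus a function bounded in $C^2$. We claim that
\[
|W_t-e^{-d^2/4t}|\le C\sqrt t\,e^{-d^2/8t},\qquad|\nabla W_t|\le\frac{C}{\sqrt t}\,e^{-d^2/8t},\qquad|\Lie_X^jW_t|\le C\Lambda^je^{-d^2/8t}.
\]
The first two bounds follow from $|\Theta_t-1|\le C(d+t)$ and $|\nabla d^2|\le Cd$. For the third, Taylor's formula in a chart gives $d^2=q_{kl}(x,y)(x-y)^k(x-y)^l$ with smooth $q_{kl}$. Now $Z(x-y)=X(x)-X(y)$, and $Z^2(x-y)$ is the corresponding difference for the field $DX\cdot X$. Thus $|Z^j(x-y)|\le C\Lambda^j|x-y|$, and so $|Z^jd^2|\le C\Lambda^jd^2$ where $d\le\iota$. The chain rule then bounds $|\Lie_X^jW_t|$ by $C\Lambda^j(1+d^2/t)^2e^{-d^2/4t}$, which proves the claim.

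Now integrate in $t$, using $\int_{\ep^2}^\infty e^{-d^2/8t}t^{-1-m/2}dt\asymp(d+\ep)^{-m}$ for $1\le m\le n+2$. This gives the first estimate in (a), and therefore the upper bound for $K_\ep$, and the lower bound when $d+\ep$ is small. Otherwise we use $K_\ep\ge\int_1^\infty H_t\,t^{-1-s/2}dt-\ep\ge c$. The same integration gives (b). Finally, (c) holds because $\|H_t\|_{C^2(\{d\ge\rho\})}\le C_\rho t$ for $t\le1$ and $\rho>0$.
\end{proof}

\subsection{The energy}

For $u:M\to[-1,1]$ put $I_u(r):=\iint_{\{d<r\}}(1-u(x)u(y))$, so that $0\le I_u(r)\le Cr^n$. Since $(d+\ep)^{-n-s}\asymp\int_\ep^\infty\chi_{\{d<r\}}r^{-1-n-s}dr$, Lemma \ref{kernel}(a) gives, for $0<\rho\le\infty$,
\begin{equation}\label{layer}
\iint_{\{d<\rho\}}\big(1-u(x)u(y)\big)K_\ep\asymp\int_\ep^\infty I_u(\min\{r,\rho\})\,\frac{dr}{r^{1+n+s}} .
\end{equation}

\begin{lemma}\label{energy}
For $0<r\le R\le\iota$,
\[
c\Big(\frac rR\Big)^{n+1}I_u(R)\le I_u(r)\le Cr^{n+1}[u]_{BV}+Cr^n\int_M(1-u^2).
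\]
\end{lemma}

\begin{proof}
Let $SM$ be the unit tangent bundle, with the Liouville measure, which is invariant under the geodesic flow. Put $h(t):=\int_{SM}(1-u(x)u(\exp_xt\zeta))$. In polar coordinates, $I_u(r)\asymp\int_0^rh(t)t^{n-1}dt$.

For $a_1,a_2,a_3\in[-1,1]$ we have $1-a_1a_3\le(1-a_1a_2)+(1-a_2a_3)$. Indeed, both sides are affine in each variable, and the inequality is clear for $a_i=\pm1$. By invariance of the measure, $h$ is therefore subadditive. With $k=\lceil R/r\rceil\le2R/r$ we get
\[
\int_0^Rh(t)t^{n-1}dt=k^n\int_0^{R/k}h(kt)t^{n-1}dt\le k^{n+1}\int_0^rh(t)t^{n-1}dt,
\]
which is the first inequality. For the second, use $1-u(x)u(y)\le1-u(x)^2+|u(x)-u(y)|$ and $\int_{SM}|u(x)-u(\exp_xt\zeta)|\le Ct[u]_{BV}$. The last bound follows for smooth $u$ by integrating along geodesics and using invariance again, and in general by approximation.
\end{proof}

\subsection{Inner variations}

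Let $\ep\ge0$ and $P_\ep(u)<\infty$. Changing variables with the flow and differentiating under the integral gives, for $j=0,1,2$,
\begin{equation}\label{inner}
P^{(j)}_\ep(u;X):=\frac{d^j}{dt^j}\Big|_{t=0}P_\ep(u\circ\psi_X^{-t})=\frac12\iint\big(1-u(x)u(y)\big)\,\Lie_X^jK_\ep .
\end{equation}
To justify this, note that the $j$-th time derivative of the transported kernel is $(\Lie_X^jK_\ep)(\psi^t_Xx,\psi^t_Xy)$ times the Jacobians. By Lemma \ref{kernel} it is bounded by a multiple of $K_\ep(x,y)$ for $|t|\le1$.

For $\ep>0$ let $\Phi(t):=\tau\log(2\cosh(t/\tau))$, so that $\Phi'(t)=\tanh(t/\tau)$. The function $\Phi-t\Phi'$ has derivative $-t\Phi''$, so its maximum is $\Phi(0)=\tau\log2$. Hence
\begin{equation}\label{Phi}
t\Phi'(t)\le|t|\le\Phi(t)\le t\Phi'(t)+\tau .
\end{equation}

\begin{lemma}\label{var}
If $u$ is an $\ep$-solution and $X$ has size $\Lambda$, then
\[
|P_\ep^{(1)}(u;X)|\le C\Lambda\tau,\qquad|P_\ep^{(2)}(u;X)-Q_u(Xu)|\le C\Lambda^2\tau .
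\]
In particular, $Q_u(Xu)\le C\Lambda^2(P_\ep(u)+1)$.
\end{lemma}

\begin{proof}
Let $w=K_\ep u$ and $S=\Phi(w)-uw$. Since $u=\Phi'(w)$, we have $0\le S\le\tau$, $XS=-w\,Xu$ and $Xw=\tau Xu/(1-u^2)$. Differentiating $P_\ep(v)=P_\ep(0)-\frac12\langle v,K_\ep v\rangle$ along $v=u\circ\psi_X^{-t}$ and integrating by parts,
\begin{align*}
P_\ep^{(1)}(u;X)&=\langle Xu,w\rangle=\int S\dive X,\\
P_\ep^{(2)}(u;X)&=-\langle Xu,K_\ep Xu\rangle-\langle X(Xu),w\rangle=Q_u(Xu)+\int w\,Xu\,\dive X\\
&=Q_u(Xu)+\int S\dive(X\dive X).
\end{align*}
This proves both estimates. The last assertion follows from \eqref{inner} and Lemma \ref{kernel}(b).
\end{proof}

\section{Min-max solutions and their limits}\label{proofs}

\subsection{Existence -- Proof of Theorem \ref{exist}}\label{existsec}

\subsubsection{Finite-dimensional min-max}\label{minmax}

\begin{lemma}\label{morse}
Let $G$ be a smooth even function on a finite-dimensional space $V$, tending to $+\infty$ at infinity. Let $\Gamma$ be the set of odd continuous maps $\Sp^\p\to V$, and suppose that
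\[
\mu:=\inf_{\gamma\in\Gamma}\max_{\Sp^\p}G\circ\gamma<G(0).
\]
Then $G$ has a critical point at level $\mu$ whose Hessian has at most $\p$ negative eigenvalues.
\end{lemma}

\begin{proof}
The function $G$ descends to the manifold $Y=\{G<G(0)\}/\{\pm1\}$. Let $\eta>0$ satisfy $\mu+3\eta<G(0)$, so that $\{G\le\mu+3\eta\}\subset Y$ is compact. Choose a Morse function $\widetilde G$ on $Y$ with $\|\widetilde G-G\|_{C^2}<\eta$, and regular values $b_-\in(\mu-2\eta,\mu-\eta)$ and $b_+\in(\mu+\eta,\mu+2\eta)$ of $\widetilde G$. Some $\gamma\in\Gamma$ descends to a map $\mathbb{RP}^\p\to\{\widetilde G\le b_+\}$.

Suppose that all critical points of $\widetilde G$ with values in $[b_-,b_+]$ have index greater than $\p$. Then, up to homotopy, $\{\widetilde G\le b_+\}$ is obtained from $\{\widetilde G\le b_-\}$ by attaching cells of dimension greater than $\p$; see \cite[\S3]{Milnor}. By cellular approximation our map is homotopic to a map into $\{\widetilde G\le b_-\}$. Lifting the homotopy to the double cover gives an element of $\Gamma$ on which $G\le b_-+\eta<\mu$, which is impossible.

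So $\widetilde G$ has a critical point of index at most $\p$ with value in $[b_-,b_+]$. As $\eta\to0$, these points subconverge to a critical point of $G$ at level $\mu$. The index bound persists, since having $\p+1$ negative eigenvalues is an open condition.
\end{proof}

We will apply the lemma on $V=V_\ep$ to
\[
G(w):=P_\ep(0)+\frac12\langle w,K_\ep^{-1}w\rangle-\int_M\Phi(w),
\]
and we denote its min-max value by $\mu_\ep$. This function is smooth and even, and it tends to $+\infty$ because $\Phi$ grows linearly.

\begin{lemma}\label{dual}
For all $u:M\to[-1,1]$ and $w\in V_\ep$,
\begin{equation}\label{compare}
G(K_\ep u)\le P_\ep(u),\qquad P_\ep(\Phi'(w))\le G(w)+\tau|M| .
\end{equation}
If $w$ is a critical point of $G$, then $u=\Phi'(w)$ is an $\ep$-solution with $K_\ep u=w$, and its index is at most that of the Hessian $G''(w)$.
\end{lemma}

\begin{proof}
The first inequality follows from $\Phi(K_\ep u)\ge|K_\ep u|\ge u\,K_\ep u$. For the second, let $u=\Phi'(w)$. Then $\Phi(w)\le uw+\tau$ by \eqref{Phi}, and completing the square gives $\frac12\langle w,K_\ep^{-1}w\rangle-\langle u,w\rangle\ge-\frac12\langle u,K_\ep u\rangle$.

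At a critical point, $K_\ep^{-1}w$ is the projection of $u$ onto $V_\ep$; that is, $w=K_\ep u$. Put $b=\Phi''(w)=(1-u^2)/\tau$. For $\xi\in L^2(M)$,
\[
G''(w)[K_\ep\xi,K_\ep\xi]=\langle\xi,K_\ep\xi\rangle-\int b\,(K_\ep\xi)^2=Q_u(\xi)-\int\frac{(\xi-b\,K_\ep\xi)^2}{b}\le Q_u(\xi).
\]
Thus $K_\ep$ maps any subspace on which $Q_u$ is negative definite injectively onto one on which $G''(w)$ is negative definite.
\end{proof}

\subsubsection{The lower bound}

Take $R=c_0\p^{-1/n}\le\iota$, with $c_0=c_0(M)$ small. A maximal $R$-separated set then has at least $\p$ points, so there are disjoint balls $B^1,\dots,B^\p$ of radius $R/2$. Let $\gamma\in\Gamma$. By the Borsuk--Ulam theorem there is $a\in\Sp^\p$ such that $u=\Phi'(\gamma(a))$ has integral zero on each $B^i$. Hence
\[
I_u(R)\ge\sum_i\iint_{B^i\times B^i}\big(1-u(x)u(y)\big)=\sum_i|B^i|^2\ge c\,\p R^{2n}\ge cR^n .
\]
Lemma \ref{energy} gives $I_u(r)\ge cr^{n+1}/R$ for $r\le R$. By \eqref{compare} and \eqref{layer},
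\[
G(\gamma(a))+\tau|M|\ge P_\ep(u)\ge\frac cR\int_\ep^Rr^{-s}dr=\frac cR\cdot\frac{R^{1-s}-\ep^{1-s}}{1-s}.
\]
Therefore, for $\ep$ small depending also on $s$ and $\p$,
\begin{equation}\label{lower}
(1-s)\mu_\ep\ge c\,\p^{s/n}.
\end{equation}

\subsubsection{The upper bound}

Cover $M$ by finitely many coordinate cubes, each compactly contained in the domain of its chart $\varphi_\alpha$. Removing from each cube the preceding ones gives a partition of $M$ into sets $M_\alpha$ of finite perimeter. Let $k=\lceil\p^{1/n}\rceil$. The polynomials on $\R^n$ of degree at most $k$ in each variable form a space of dimension $(k+1)^n\ge\p+1$. So we can choose a linear injection $a\mapsto q_a$ of $\R^{\p+1}$ into this space. For $a\in\Sp^\p$ put
\[
u_a:=\operatorname{sign}(q_a\circ\varphi_\alpha)\quad\text{on }M_\alpha .
\]
The zero set of $q_a$ is null. Hence $|u_a|=1$ a.e., and $a\mapsto u_a$ is odd and continuous in $L^1$. On each line parallel to a coordinate axis, $q_a$ changes sign at most $k$ times. By slicing and the product rule, $[u_a]_{BV}\le Ck$. Lemma \ref{energy} and the bound $I_{u_a}(r)\le Cr^n$ now give $I_{u_a}(r)\le Cr^n\min\{kr,1\}$ for all $r>0$. By \eqref{compare} and \eqref{layer}, the map $a\mapsto K_\ep u_a$ in $\Gamma$ shows that
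\begin{equation}\label{upper}
\mu_\ep\le\sup_aP_\ep(u_a)\le C\int_0^\infty\min\{kr,1\}\frac{dr}{r^{1+s}}=\frac{Ck^s}{s(1-s)}\le\frac{C\p^{s/n}}{1-s}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{exist}]
We have $G(0)\ge P_\ep(0)-\tau|M|\ge c\ep^{-s}-|M|$, which exceeds $\mu_\ep$ for small $\ep$ by \eqref{upper}. Lemmas \ref{morse} and \ref{dual} provide an $\ep$-solution $u$ of index at most $\p$ with $\mu_\ep\le P_\ep(u)\le\mu_\ep+\tau|M|$. The energy bounds follow from \eqref{lower} and \eqref{upper}.
\end{proof}

\subsection{The \texorpdfstring{$BV$}{BV} estimate -- Proof of Theorem \ref{BV}}

\begin{proof}[Proof of Theorem \ref{BV}]
Here constants depend on $M$, $s$, $\p$ and $L$, and we write $Q=Q_u$. By Lemma \ref{kernel}(a) there is $\sigma>0$ such that
\begin{equation}\label{sigma}
K_\ep(y,z)\ge2\sigma r^{-n-s}\qquad\text{whenever }r\ge\ep\text{ and }d(y,z)\le4r .
\end{equation}
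For $r\in[\ep,\iota/2]$, let $U_r$ be the set of $x\in M$ for which some $\xi\in L^2(M)$, vanishing outside $B_{2r}(x)$, satisfies
\[
Q(\xi)<-\sigma r^{-n-s}\|\xi\|_{L^1}^2 .
\]

\step1 \emph{The set $U_r$ is covered by $\p$ balls of radius $Dr$, with $D$ independent of $r$ and $\ep$.}

Let $D\ge8$. Suppose that $x_0,\dots,x_\p\in U_r$ are at mutual distance at least $Dr$, and take corresponding functions $\xi_i$ with $\|\xi_i\|_{L^1}=1$. Their supports are at distance at least $Dr/2$, so $|\langle\xi_i,K_\ep\xi_j\rangle|\le C(Dr)^{-n-s}$ for $i\ne j$. Hence
\[
Q\Big(\sum_ia_i\xi_i\Big)\le\big(-\sigma+C\p D^{-n-s}\big)r^{-n-s}|a|^2 .
\]
For $D$ large this contradicts the index bound. So a maximal $Dr$-separated subset of $U_r$ has at most $\p$ points.

\step2 \emph{If $x\notin U_r$, then}
\begin{equation}\label{good}
\int_{B_r(x)}(1-u^2)\le C\tau r^{n+s},\qquad\int_{B_r(x)}|\nabla u|\le Cr^{s/2}.
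\end{equation}

First take $\xi=(1-u^2)\chi_{B_r(x)}$ and $m=\|\xi\|_{L^1}$. By \eqref{sigma},
\[
-\sigma r^{-n-s}m^2\le Q(\xi)\le\tau m-2\sigma r^{-n-s}m^2,
\]
which is the first estimate.

Next let $X=c\,\eta\,\partial_i$ in normal coordinates at $x$. Here $\eta$ is a standard cutoff supported in $B_{2r}(x)$ and equal to $1$ on $B_r(x)$, and $c=c(M)$ is chosen so that $X$ has size $1/r$. Put $v=Xu$ and $m=\|v\|_{L^1}$. Lemma \ref{var} gives $Q(v)\le Cr^{-2}$. Also $|\int v|=|\int u\dive X|\le Cr^{n-1}$, so
\[
4\int v_+\int v_-=m^2-\Big(\int v\Big)^2\ge m^2-Cr^{2n-2}.
\]
Taking $\xi=|v|$ and using \eqref{sigma},
\[
-\sigma r^{-n-s}m^2\le Q(|v|)=Q(v)-4\langle v_+,K_\ep v_-\rangle\le Cr^{-2}-2\sigma r^{-n-s}\big(m^2-Cr^{2n-2}\big).
\]
Thus $m^2\le C(r^{n+s-2}+r^{2n-2})\le Cr^s$, because $n\ge2$. Summing the bounds for $m$ over $i=1,\dots,n$ gives the second estimate.

\step3 \emph{Summation.}

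By Step 1, $U_\ep$ lies in a set of volume at most $C\ep^n$. Its complement is covered by at most $C\ep^{-n}$ balls of radius $\ep$ with centres outside $U_\ep$. By \eqref{good},
\[
\int_M(1-u^2)\le C\ep^n+C\tau\ep^s\le C\ep .
\]

Let $r_k=2^k\ep$ for $0\le k\le N$, where $r_N\in(\iota/4,\iota/2]$. Put $Y_k=U_{r_{k+1}}\setminus U_{r_k}$ for $k<N$, and $Y_N=M\setminus U_{r_N}$. Then $M=U_\ep\cup Y_0\cup\dots\cup Y_N$. By Step 1 and volume comparison, a maximal $r_k$-separated subset of $Y_k$ has at most $C$ points. So $Y_k$ is covered by at most $C$ balls of radius $r_k$ to which \eqref{good} applies. To handle $U_\ep$, we use the equation and Lemma \ref{kernel}:
\[
|\nabla u|\le\tau^{-1}|\nabla K_\ep u|\le C\tau^{-1}\ep^{-1-s}=C\ep^{-2}.
\]
Altogether,
\[
\int_M|\nabla u|\le C\ep^{n-2}+C\sum_{k=0}^Nr_k^{s/2}\le C.\qedhere
\]
\end{proof}

\subsection{Tangent balls and density estimates}

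In this subsection $c_*,C_*>0$ denote constants depending only on $n$ and $s$, while $C$ may also depend on $M$. The radius $r_*=r_*(M,s)\le\iota/10$ will be decreased finitely many times, and these constants do not depend on it. By the first estimate in Lemma \ref{kernel}(a),
\begin{equation}\label{universal}
c_*(d+\ep)^{-n-s}\le K_\ep\le C_*(d+\ep)^{-n-s}\quad\text{if }d,\ep\le r_*,\qquad\quad\int_{M\setminus B_r(x)}K_\ep(x,\cdot)\le C_*r^{-s}+C .
\end{equation}

\begin{lemma}\label{ball}
Let $\ep\ge0$ and $0<\rho=d(x,y)\le r_*$. Let $f:M\to\{\pm1\}$ be measurable and equal to $1$ on $B_\rho(y)$. Then
\[
\int_{B_a(x)\setminus B_b(x)}f\,K_\ep(x,\cdot)\ge-C_*\frac{a^{1-s}}\rho\qquad\text{for }0<b<a\le r_* .
\]
If $\ep>0$, this also holds for $b=0$.
\end{lemma}

\begin{proof}
Use normal coordinates $z$ at $x$ in which $y=\rho e_n$. The volume density is $1+O(|z|)$. By Lemma \ref{kernel}(a), replacing the measure $K_\ep(x,\cdot)\,dV$ by $k_\ep(|z|)\,dz$ changes the integral by at most $Ca^{1-s}$. This is at most $a^{1-s}/\rho$ if $r_*$ is small.

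By the choice of $\iota$, we have $d(z,y)^2\le\rho^2-2\rho z_n+2|z|^2$. Hence $f(z)=1$ if $z_n>|z|^2/\rho$, and so $f(z)+f(-z)\ge0$ unless $|z_n|\le|z|^2/\rho$. This exceptional region meets the sphere $\{|z|=t\}$ in area at most $C_*t^n/\rho$. Since $k_\ep(|z|)$ is even,
\[
\int_{\{b<|z|<a\}}f\,k_\ep(|z|)\,dz\ge-C_*\int_0^at^{-n-s}\,\frac{t^n}\rho\,dt=-C_*\frac{a^{1-s}}\rho .
\]
For $\ep>0$ the kernel is bounded and we can let $b\to0$.
\end{proof}

\begin{proposition}\label{density}
There is $\theta=\theta(n,s)\in(0,\frac12]$ with the following property. Let $\ep>0$, let $A\subset M$ be open, and suppose that $f=\chi_A-\chi_{A^c}$ satisfies $K_\ep f\le1$ at every point of $A^c$. Then
\[
|B_{3r}(x_0)\setminus A|\ge c_*r^n\qquad\text{for all }x_0\in A^c\text{ and }\ep/\theta\le r\le r_* .
\]
\end{proposition}

\begin{proof}
For $y\in A\cap B_r(x_0)$ put $\rho=d(y,A^c)$ and $\ell=\ell(y)=\max\{\rho,\ep/\theta\}\le r$.

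\step1 \emph{We have $|B_{2\ell}(y)\setminus A|\ge c_*\ell^n$.}

Let $x\in A^c$ be a nearest point to $y$. Put $a=\theta\ell\ge\ep$ and $m=|B_\ell(x)\setminus A|$. We split $K_\ep f(x)$ into three integrals. By \eqref{universal},
\[
\int_{B_\ell(x)\setminus B_a(x)}fK_\ep(x,\cdot)\ge c_*a^{-s}-C_*a^{-n-s}m,\qquad\int_{M\setminus B_\ell(x)}fK_\ep(x,\cdot)\ge-C_*\theta^sa^{-s}-C .
\]
If $\ell=\rho$, the integral over $B_a(x)$ is at least $-C_*\theta a^{-s}$, by Lemma \ref{ball}. Otherwise $a=\ep$, and it is at least $-C_*a^{-n-s}m$, by \eqref{universal}. In both cases $K_\ep f(x)\le1$ yields
\[
C_*a^{-n}m\ge c_*-C_*\theta^s-(1+C)a^s,
\]
with constants independent of $\theta$. Fix $\theta$, and then $r_*$, so small that the right-hand side is at least $c_*/2$. The claim follows, since $B_\ell(x)\subset B_{2\ell}(y)$.

\step2 \emph{Covering.}

By Vitali's lemma there are disjoint balls $B_{2\ell(y_i)}(y_i)\subset B_{3r}(x_0)$ whose fivefold enlargements cover $A\cap B_r(x_0)$. By Step 1,
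\[
|A\cap B_r(x_0)|\le C_*\sum_i\ell(y_i)^n\le C_*|B_{3r}(x_0)\setminus A| .
\]
Adding $|B_r(x_0)\setminus A|$ to both sides gives $|B_r(x_0)|\le C_*|B_{3r}(x_0)\setminus A|$.
\end{proof}

\subsection{Passing to the limit -- Proof of Theorem \ref{conv}}

\begin{proof}[Proof of Theorem \ref{conv}]
Constants $C$ may now depend on $M$, $s$, $\p$ and $L$. By Theorem \ref{BV} and compactness in $BV$, a subsequence of $u_\ep$ converges in $L^1$ and a.e.\ to a function $u_0$ with $|u_0|=1$ a.e.

\step1 \emph{The energy and its variations converge.}

Theorem \ref{BV} and Lemma \ref{energy} give $I_{u_\ep}(r)\le Cr^{n+1}$ for $\ep\le r\le\iota$. By \eqref{layer},
\[
\iint_{\{d<\rho\}}\big(1-u_\ep(x)u_\ep(y)\big)K_\ep\le C\rho^{1-s}\qquad\text{for }\ep\le\rho\le\iota .
\]
By Fatou's lemma the same bound holds for $u_0$ and $K$; in particular $P_0(u_0)<\infty$. Fix a smooth field $X$. By Lemma \ref{kernel}(b), the part of the integral in \eqref{inner} over $\{d<\rho\}$ is $O(\rho^{1-s})$, uniformly in $\ep\le\rho$. By Lemma \ref{kernel}(c), the part over $\{d\ge\rho\}$ converges as $\ep\to0$. Therefore
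\begin{equation}\label{limit}
P_\ep^{(j)}(u_\ep;X)\longrightarrow P_0^{(j)}(u_0;X)=\frac{d^j}{dt^j}\Big|_{t=0}\Per_s\big(\psi_X^t(\{u_0=1\})\big),\qquad j=0,1,2 .
\end{equation}
The case $j=0$ is the convergence of the energies.

\step2 \emph{Stationarity and Morse index.}

By \eqref{limit} and Lemma \ref{var}, we have $P_0^{(1)}(u_0;X)=0$ and $Q_{u_\ep}(Xu_\ep)\to P_0^{(2)}(u_0;X)$ for every $X$. Given $X_0,\dots,X_\p$, put $X_a=\sum_ia_iX_i$. The quadratic forms $a\mapsto Q_{u_\ep}(X_au_\ep)$ on $\R^{\p+1}$ converge pointwise, and hence uniformly on $\Sp^\p$. By the index bound, none of them is negative definite. So neither is their limit $a\mapsto P_0^{(2)}(u_0;X_a)$.

\step3 \emph{The truncated equation for a superlevel set.}

Let $\beta=(1+s)/2$, $A_\ep=\{u_\ep>1-\ep^\beta\}$ and $f_\ep=\chi_{A_\ep}-\chi_{A_\ep^c}$. We have $|f_\ep-u_\ep|\le\ep^\beta$ outside the set $\{|u_\ep|\le1-\ep^\beta\}$. On that set $1-u_\ep^2\ge\ep^\beta$, so its volume is at most $C\ep^{1-\beta}$ by Theorem \ref{BV}. Hence $f_\ep\to u_0$ in $L^1$.

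Moreover, $f_\ep\le u_\ep+\ep^\beta$ everywhere, $K_\ep>0$, and $K_\ep u_\ep=\frac\tau2\log\frac{1+u_\ep}{1-u_\ep}$. Therefore
\begin{equation}\label{NMS}
K_\ep f_\ep\le\omega_\ep:=\frac\tau2\log(2\ep^{-\beta})+C\ep^{\beta-s}\quad\text{on }A_\ep^c,\qquad\text{and }\omega_\ep\to0 .
\end{equation}
In particular, Proposition \ref{density} applies to $A_\ep$ for small $\ep$.

\step4 \emph{The density estimates.}

Let $E$ be the largest open set on which $u_0=1$ a.e., and $E'$ the largest open set on which $u_0=-1$ a.e. Since $f_\ep\to u_0$ in $L^1$, we have the following two facts.
\begin{itemize}
\item[(a)] If $x\notin E$, then every ball centred at $x$ meets $A_\ep^c$ for all small $\ep$. So $x$ is a limit of points $x_\ep\in A_\ep^c$.
\item[(b)] If $x$ is a subsequential limit of points $x_\ep\in A_\ep^c$, then Proposition \ref{density} gives $|B_r(x)\cap\{u_0=-1\}|\ge c_*r^n$ for all $r\le r_*$. In particular, $x\notin E$.
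\end{itemize}
The same reasoning applies to the solutions $-u_\ep$ and the set $E'$. Thus, at each point of $\Sigma:=M\setminus(E\cup E')$, both $\{u_0=1\}$ and $\{u_0=-1\}$ fill a fraction at least $\delta(n,s)$ of every ball of radius $r\le r_*$ centred at that point. By Lebesgue's density theorem, $|\Sigma|=0$. It follows that $u_0=\chi_E-\chi_{E^c}$ a.e., that $\Sigma=\partial E$ and $E'=M\setminus\overline E$, and that Theorem \ref{main}(ii) holds.

\step5 \emph{The viscosity property.}

Let $x\in\partial E$ and $B_\rho(y)\subset F\subset E$, with $d(x,y)=\rho$. Moving $y$ towards $x$ along a minimizing geodesic, we may assume that $\rho<r_*$ and $\overline{B_\rho(y)}\setminus E=\{x\}$. Let $x_\ep\in A_\ep^c$ be a nearest point to $y$, and put $\rho_\ep=d(x_\ep,y)$. By (a), $\limsup\rho_\ep\le\rho$. By (b), the only possible limit point of $x_\ep$ is then $x$. So $x_\ep\to x$ and $\rho_\ep\to\rho$.

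Since $B_{\rho_\ep}(y)\subset A_\ep$, Lemma \ref{ball} and \eqref{NMS} give, for $0<a\le r_*$,
\[
\int_{M\setminus B_a(x_\ep)}f_\ep\,K_\ep(x_\ep,\cdot)\le\omega_\ep+C_*\frac{a^{1-s}}{\rho_\ep}.
\]
Let $\ep\to0$ with $a$ fixed. As $\chi_F-\chi_{F^c}\le u_0$ a.e., we obtain
\[
J(a):=\int_{M\setminus B_a(x)}(\chi_F-\chi_{F^c})\,K(x,\cdot)\le C_*\frac{a^{1-s}}\rho .
\]
On the other hand, Lemma \ref{ball} with $\ep=0$ gives $J(b)\ge J(a)-C_*a^{1-s}/\rho$ for $b<a$. Hence $\lim_{a\downarrow0}J(a)$ exists, is finite, and is at most $0$. The statement for $E'=M\setminus\overline E$ follows by considering $-u_\ep$.
\end{proof}

\subsection{Conclusion -- Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\p$ and apply Theorem \ref{conv} to the solutions given by Theorem \ref{exist}. The limit set $E^\p$ bounds an $s$-minimal surface of Morse index at most $\p$ and satisfies (ii) and (iii). Since $\Per_s(E^\p)=\lim P_\ep(u_\ep)$, it also satisfies the bounds in (i).

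Finally, $\Per_s(E^\p)\to\infty$ as $\p\to\infty$. By (ii), $E^\p$ is a union of components of $M\setminus\partial E^\p$, and $\partial E^\p$ is null. If one surface $\Sigma$ bounds several of these sets, each of them has $s$-perimeter at most $C\int_Md(\cdot,\Sigma)^{-s}$, by Lemma \ref{kernel}(a). This integral is finite: by (ii) and Lemma \ref{kernel}(a), it is at most a constant times $1+\Per_s(E)$ for any one of these sets $E$. So each surface occurs for only finitely many $\p$, and infinitely many of the surfaces $\partial E^\p$ are distinct.
\end{proof}

\end{document}
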